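\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainth}{Main Theorem}
\newtheorem*{thA}{Theorem A}

\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\syl}[2]{\operatorname{Syl}_{#1}(#2)}
\newcommand{\aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\out}[1]{\operatorname{Out}(#1)}

\title{On indices in products of groups and\\ factorised Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Felipe, Kazarin, Mart\'inez-Pastor and Sotomayor proved that a finite
group $G=AB$ equals $O_p(G)\times O_{p'}(G)$ exactly when the $p$-regular
elements of prime power order in $A\cup B$ have class sizes prime to $p$. We give
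a short proof of this theorem, under a weaker hypothesis which involves only the
Sylow subgroups of $G$.
\end{abstract}

\section{Introduction and statement of results}

Throughout, groups are finite, except for the algebraic groups in Section~3. The
result discussed here joins two classical questions: what the factors of a
product $G=AB$ reveal about $G$, and what the conjugacy class sizes, or
\emph{indices}, reveal about a group. We refer to \cite{AFG} for the first and to
\cite{CC} for the second.

\smallskip
We write $i_G(x)=|G:\ce{G}{x}|$ for the index of $x\in G$, and $p$ always denotes
a prime. An element is \emph{$p$-regular} if its order is prime to $p$, and $G$
is \emph{$p$-decomposable} if $G=O_p(G)\times O_{p'}(G)$. For a prime $s$, the
$s$-part of an integer $n$ is $n_s$, and $\syl{s}{G}$ is the set of Sylow
$s$-subgroups of $G$. The primes dividing $|G|$ form the set $\pi(G)$. Note that
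$p\nmid i_G(x)$ means that $x$ centralises a Sylow $p$-subgroup of $G$.

\smallskip
A group whose $p$-regular elements have indices prime to $p$ is $p$-decomposable
\cite[Lemma 2]{CC}, and Liu, Wang and Wei showed that it suffices to test
elements of prime power order \cite[Theorem 5]{LWW}. The first versions for
products required extra conditions on the factors \cite{BCL,FMO}. Felipe,
Kazarin, Mart\'inez-Pastor and Sotomayor \cite{FKMS} removed these conditions,
and our purpose is to give a short proof of their theorem.

\begin{mainth}
Let $A$ and $B$ be subgroups of a group $G$ with $G=AB$, and let $p$ be a prime.
The group $G$ is $p$-decomposable if and only if $p\nmid i_G(x)$ for all
$p$-regular elements $x\in A\cup B$ of prime power order.
\end{mainth}

In a $p$-decomposable group the $p$-regular elements centralise $O_p(G)$, so one
implication is clear. For the other, recall that for every prime $s$ some Sylow
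$s$-subgroup of $G$ is the product of a subgroup of $A$ and a subgroup of $B$
(Lemma~\ref{sylow}). It is therefore enough to prove the following statement, in
which $A$ and $B$ no longer appear.

\begin{thA}
Let $G$ be a group and $p$ a prime. Suppose that for each prime $s\neq p$ there
are subgroups $X$ and $Y$ such that $XY\in\syl{s}{G}$ and $p\nmid i_G(x)$ for all
$x\in X\cup Y$. Then $G$ is $p$-decomposable.
\end{thA}

As in \cite{FKMS}, the Main Theorem has the following consequence.

\begin{corollary}
If $G=AB$ and $p\nmid i_G(x)$ for all $x\in A\cup B$ of prime power order, then
$G$ has a central Sylow $p$-subgroup.
\end{corollary}
\begin{proof}
We have $G=P\times O_{p'}(G)$, and $P=XY$ with $X\leq A$ and $Y\leq B$ by
Lemma~\ref{sylow}. Both $X$ and $Y$ centralise $P$, so $P$ is abelian.
\end{proof}

Our proof, like the original one, depends on the classification of finite simple
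groups. It is shorter for two reasons. First, the single inequality
$|XY|\leq|X||Y|$ handles all non-abelian minimal normal subgroups at once. This
replaces the long analysis of the coprime case in \cite[Section 4.1]{FKMS}, and
the theorem of Fein, Kantor and Schacher \cite{FKS} used there is not needed.
Second, for groups of Lie type we use that a whole Sylow $p$-subgroup is
centralised, and not just an element of order $p$. One torus in each group then
suffices instead of two of coprime orders. No results on prime graphs are used.

\smallskip
Several ideas are taken from \cite{FKMS} and the earlier work cited there: the
comparison of Sylow orders with the $s$-part of a factorial, the use of a
primitive prime divisor against a field automorphism, and the use of the defining
characteristic, of primes greater than $n/2$ in $A_n$, and of self-centralising
subgroups of prime order. No result of \cite{FKMS} is assumed.

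\section{Preliminary results}

The first lemma is standard (see \cite[Section 1.3]{AFG}).

\begin{lemma}\label{sylow}
If $G=AB$ and $s$ is a prime, then $XY\in\syl{s}{G}$ for some $X\in\syl{s}{A}$
and $Y\in\syl{s}{B}$.
\end{lemma}
\begin{proof}
Take $X_0\in\syl{s}{A}$, $Y_0\in\syl{s}{B}$ and $Q\in\syl{s}{G}$ with $X_0\leq Q$
and $Y_0\leq Q^{ab}$, where $a\in A$ and $b\in B$. Then $X=X_0^a$ and
$Y=Y_0^{b^{-1}}$ lie in $Q^a$, and $|XY|\geq |A|_s|B|_s/|A\cap B|_s=|G|_s$.
\end{proof}

We also need four classical arithmetical facts. Here $\Phi_j$ is the $j$-th
cyclotomic polynomial.

\begin{lemma}\label{arith}
Let $t$ and $s$ be primes, and let $m$, $n$ and $q$ be positive integers.
\begin{itemize}
\item[\emph{(a)}] \emph{(Legendre)} $(m!)_s\leq s^{m-1}$.
\item[\emph{(b)}] \emph{(Ramanujan \cite{Ram})} If $n\geq 11$, then the interval
$(n/2,n]$ contains at least two primes.
\item[\emph{(c)}] \emph{(Zsigmondy \cite{Zsi})} If $n\geq2$, then $t$ has order
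$n$ modulo some prime, unless $t^n=2^6$, or $n=2$ and $t$ is a Mersenne prime.
\item[\emph{(d)}] If $s$ divides $\Phi_n(q)$ and $e$ is the order of $q$ modulo
$s$, then $n=es^i$ for some $i\geq0$.
\end{itemize}
\end{lemma}

\section{Preliminaries on simple groups and their Coxeter tori}

We call a prime $s$ \emph{large} for a non-abelian simple group $S$ if
\[
|S|_s>|\out{S}|_s .
\]
We count the Tits group among the sporadic groups, and we regard $A_6$ as
$L_2(9)$.

Let $S$ be a simple group of Lie type, as in Table~\ref{tori}, where $q=t^f$ and
$t$ is prime. Write $S=K/Z$, where $K=\mathbf K^F$ is the group of fixed points
of a Steinberg endomorphism of a simply connected simple algebraic group, and $Z$
is the centre of $K$. The order formula \cite[Section 2.9]{Car} expresses $|K|$
as a power of $q$ times a product of factors $\Phi_j(q)$. Let $h$ be the largest
$j$ which occurs. We call a prime \emph{primitive} if $q$ has order $h$ modulo
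that prime. The following facts are standard.

\begin{itemize}
\item[(L1)] $|\out{S}|=|Z|fg$ with $g$ dividing $6$, and the prime divisors of
$|Z|$ divide $q^2-1$. If $h=2$, that is, $S=L_2(q)$, then $g=1$ and $|Z|\leq2$.
See \cite[Theorem 2.5.12]{GLS}. In particular, no primitive prime divides $|Z|$.

\item[(L2)] An automorphism $\alpha$ of $S$ of prime order $p\notin\pi(S)$ is
conjugate to a field automorphism. Thus $p$ divides $f$, and $|\ce{S}{\alpha}|$
divides the order of the group of the same type as $K$ with parameter $q^{1/p}$.
See \cite[Theorem 7.1.2 and Proposition 4.9.1]{GLS}.

\item[(L3)] Centralisers of semisimple elements in $\mathbf K$ are connected and
reductive \cite[Theorems 3.5.4 and 3.5.6]{Car}.

\item[(L4)] A maximal torus $T$ of $K$ whose order is divisible by $\Phi_h$ as a
polynomial in $q$ is a Coxeter torus, and has the order polynomial shown in
Table~\ref{tori}. See \cite[Section 7]{Spr} or \cite[Section 2.1]{Dud}. By
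Lemma~\ref{arith}(d), this applies whenever a primitive prime divides $|T|$. In
the Suzuki and Ree groups the orders are polynomials in $\sqrt q$, and a maximal
torus of order divisible by a primitive prime has one of the two orders shown;
both divide $\Phi_h(q)$. Lists of the orders of maximal tori, covering these
groups too, are given in \cite[Lemmas 1.2 and 1.3]{VV}.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|c|c}
\hline
S & h & |T|\\
\hline
L_n(q),\ n\geq2 & n & (q^n-1)/(q-1)\\
U_n(q),\ n\geq3 \text{ odd} & 2n & (q^n+1)/(q+1)\\
U_n(q),\ n\geq4 \text{ even} & 2n-2 & q^{n-1}+1\\
PSp_{2n}(q),\ P\Omega_{2n+1}(q),\ n\geq2 & 2n & q^n+1\\
P\Omega^-_{2n}(q),\ n\geq4 & 2n & q^n+1\\
P\Omega^+_{2n}(q),\ n\geq4 & 2n-2 & (q^{n-1}+1)(q+1)\\
\hline
G_2(q),\ {}^3D_4(q),\ F_4(q),\ {}^2E_6(q),\ E_8(q) & 6,\,12,\,12,\,18,\,30 & \Phi_h(q)\\
E_6(q) & 12 & \Phi_3(q)\Phi_{12}(q)\\
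E_7(q) & 18 & \Phi_2(q)\Phi_{18}(q)\\
{}^2B_2(q),\ {}^2G_2(q) & 4,\,6 & q+1\pm\sqrt{tq}\\
{}^2F_4(q) & 12 & q^2+q+1\pm\sqrt{2q}\,(q+1)\\
\hline
\end{array}$
\caption{Coxeter tori of the simply connected groups}\label{tori}
\end{table}

\begin{lemma}\label{large}
Every non-abelian simple group $S$ has a large prime. If $S$ is of Lie type, then
$t$ is large, and so is any prime $r$ modulo which $t$ has order $fh$.
\end{lemma}
\begin{proof}
For alternating and sporadic groups $\out{S}$ is a $2$-group, so $3$ is large.
Let $S$ be of Lie type. By (L1), $|\out{S}|_t=f_tg_t$, where $f_t<q$ and
$g_t\leq q$. Either $|S|_t\geq q^2$, or $|S|_t=q$ and $g=1$. Hence $t$ is large.
The prime $r$ is primitive, so it divides $|S|$ but not $|Z|$. As $r>fh$, it
divides neither $f$ nor $g$. Thus $r\notin\pi(\out{S})$.
\end{proof}

\begin{lemma}\label{coxeter}
Let $S$ be of Lie type, and suppose that the order of $x\in S$ is a primitive
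prime. Then $\ce{S}{x}$ is a $t'$-group, and every prime in $\pi(S)$ which is not
primitive divides $i_S(x)$.
\end{lemma}
\begin{proof}
Since the order of $x$ is prime to $|Z|$, we can lift $x$ to an element $y\in K$
of the same order, and $\ce{S}{x}=\ce{K}{y}/Z$. By (L3), the group
$\mathbf C=\ce{\mathbf K}{y}$ is connected and reductive. Let $\mathbf T$ be an
$F$-stable maximal torus in an $F$-stable Borel subgroup of $\mathbf C$. Then
$\mathbf T$ is a maximal torus of $\mathbf K$ containing $y$, so (L4) applies to
$T=\mathbf T^F$. If $\mathbf C\neq\mathbf T$, then $\mathbf T$, being maximally
split in $\mathbf C$, has an order polynomial which vanishes at $q=1$. No
polynomial in Table~\ref{tori} does so. Hence $\ce{K}{y}=T$, which is a
$t'$-group, and $i_S(x)=|K:T|$.

Let $u\in\pi(S)$ be a prime which is not primitive. To show that $u$ divides
$|K:T|$ we may assume that $u$ divides $|T|$. Let $e\neq h$ be the order of $q$
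modulo~$u$.

If $S=L_n(q)$, then $e<n$, and $\prod_{i=1}^{n-1}(q^i-1)$ divides $|K:T|$.

For the other classical groups write $h=2m$. Here $|T|$ divides $(q^m+1)(q+1)$,
and the order formula shows that $q^{2j}-1$ divides $|K:T|$ for
$1\leq j\leq m/2$. If $u$ divides $q^2-1$, take $j=1$. Otherwise $u$ is odd and
divides $q^m+1$. Then $e=2j$ for a proper divisor $j$ of $m$, and $u$ divides
$q^{2j}-1$.

Finally, let $S$ be exceptional. If $u$ divides $\Phi_h(q)$, then $h=eu^i$ with
$i\geq1$ and $e$ dividing $u-1$, by Lemma~\ref{arith}(d). This forces $(h,u,e)$
to be $(4,2,1)$, $(6,3,2)$ or $(18,3,2)$, and it cannot happen in ${}^2B_2(q)$ or
${}^2G_2(q)$, because $u\neq t$. So Table~\ref{tori} leaves two possibilities.
Either $u$ divides $q+1$ and $S$ is $G_2(q)$, ${}^2E_6(q)$ or $E_7(q)$, or $u$
divides $\Phi_3(q)$ and $S=E_6(q)$. The index $|K:T|$ is divisible by $q^2-1$ in
the first case and by $q^6-1$ in the second.
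\end{proof}

\begin{lemma}\label{small}
Let $S$ be a sporadic group, or a group of Lie type for which there is no prime
$r$ as in Lemma~\ref{large}. Then $|\out{S}|$ divides $12$, the order of $S$ is
divisible by $24$, and $S$ has a self-centralising subgroup of prime order at
least $5$.
\end{lemma}
\begin{proof}
By Lemma~\ref{arith}(c), the groups of Lie type in question are $L_2(t)$, with
$t\geq7$ a Mersenne prime, and $L_2(8)$, $L_3(4)$, $L_6(2)$, $U_4(2)$,
$PSp_6(2)$, $P\Omega_8^+(2)$. In these groups and in the sporadic ones, the
largest prime in $\pi(S)$ is the order of a self-centralising subgroup. For
$L_2(t)$ and $L_6(2)$ this is seen on the natural module. All the other
assertions can be read from the orders of the groups and from \cite{Atl}.
\end{proof}

\section{The minimal counterexample: reduction to a simple group}

From now on $G$ is a counterexample of least order to Theorem~A, and
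$P\in\syl{p}{G}$. For each prime $s\neq p$ we fix a Sylow $s$-subgroup $Q=XY$ as
in the hypothesis.

\begin{lemma}\label{basic}
The subgroup $P$ is not normal in $G$, and $G$ has a unique minimal normal
subgroup $N$. The quotient $G/N$ is $p$-decomposable, $G=\no{G}{P}N$, and each
element of $X\cup Y$ centralises $P^n$ for some $n\in N$.
\end{lemma}
\begin{proof}
If $P\unlhd G$, then $\ce{G}{P}$ contains $Q=XY$ for each $s\neq p$. By the
Schur--Zassenhaus theorem $\ce{G}{P}$ then has a subgroup $H$ of order
$|G|/|P|$, and $G=P\times H$, a contradiction.

The hypothesis passes to quotients, so all proper quotients of $G$ are
$p$-decomposable. As $p$-decomposability is preserved by direct products and
subgroups, $N$ is unique. Now $PN\unlhd G$, and the Frattini argument gives
$G=\no{G}{P}N$. Thus all Sylow $p$-subgroups of $G$ have the form $P^n$ with
$n\in N$.
\end{proof}

\begin{lemma}
$N$ is non-abelian.
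\end{lemma}
\begin{proof}
Suppose that $N$ is an $s$-group for a prime $s$. Since $PN$ is normal and $P$ is
not, $s\neq p$. We have $N\leq Q$ and $N\not\leq\no{G}{P}$, so $\no{Q}{P}$ lies
in a maximal subgroup $M$ of $Q$, and $M\unlhd Q$. Each element of $X\cup Y$
belongs to $\no{Q}{P^n}=\no{Q}{P}^n\leq M$ for some $n\in N$. This contradicts
$Q=XY$.
\end{proof}

Hence $\ce{G}{N}=1$ and $N=S_1\times\dots\times S_k$, where the $S_i$ are
isomorphic to the non-abelian simple group $S=S_1$. The group $N$ acts trivially
on $\Omega=\{S_1,\dots,S_k\}$. So $\no{G}{P}$ is transitive on $\Omega$, and all
the subgroups $P^n$ have the same orbits on $\Omega$. These orbits have a common
length $l$, which is a power of $p$. Write $k=lm$, and number the factors so that
$S_1,\dots,S_m$ represent the $P$-orbits.

\begin{lemma}\label{count}
Let $s\neq p$ be a large prime for $S$. Then $l\leq2$, and $\ce{N}{P}$ contains
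an element of order $s$.
\end{lemma}
\begin{proof}
We first bound $|G/N|_s$. As $G/N$ is $p$-decomposable, $[Q,P]\leq N$. Thus $Q$
permutes the $m$ orbits of $P$; let $Q_0$ be the kernel of this action. The
$s$-group $Q_0$ fixes a point in each $P$-orbit, because $s\nmid l$. Its set of
fixed points is $P$-invariant, so $Q_0$ normalises every $S_i$. Suppose that
$g\in Q_0$ induces inner automorphisms on $S_1,\dots,S_m$. Since $g^v\in gN$ for
all $v\in P$, it does so on every $S_i$, and hence $g\in N\ce{G}{N}=N$. Therefore
$Q_0/(Q\cap N)$ embeds in $\out{S}^m$. By Lemma~\ref{arith}(a), and as $s$ is
large,
\begin{equation}\label{top}
|G/N|_s\leq (m!)_s\,|\out{S}|_s^m<\bigl(s\,|\out{S}|_s\bigr)^m\leq|S|_s^m .
\end{equation}

Next, an element $x\in X\cap N$ centralises some $P^n$, so the factors in which
$x$ has trivial component form a union of $P$-orbits. Hence the projection of
$X\cap N$ to $S_1\times\dots\times S_m$ is injective. The same holds for $Y$,
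and so
\begin{equation}\label{bottom}
|X\cap N|\leq|S|_s^m,\qquad |Y\cap N|\leq|S|_s^m .
\end{equation}

Finally,
\[
|N|_s\,|G/N|_s=|Q|\leq|X||Y|\leq|X\cap N|\,|Y\cap N|\,|G/N|_s^2 .
\]
As $|N|_s=|S|_s^{lm}$, this and \eqref{top} give
\[
|S|_s^{(l-1)m}<|X\cap N|\,|Y\cap N| .
\]
By \eqref{bottom} we get $l\leq2$. Moreover $X\cap N$ or $Y\cap N$ contains an
element of order~$s$, and an $N$-conjugate of this element centralises $P$.
\end{proof}

Let $D\leq\aut{S}$ be the $p$-group induced on $S$ by $\no{P}{S}$. We identify
$S$ with its group of inner automorphisms, so that $D$ contains the Sylow
$p$-subgroup $P_0=P\cap S$ of $S$.

\begin{lemma}\label{reduction}
We have $D\neq1$, and every large prime $s\neq p$ for $S$ divides $|\ce{S}{D}|$.
\end{lemma}
\begin{proof}
Take $x\in\ce{N}{P}$ of order $s$. After conjugating by an element of
$\no{G}{P}$, we may assume that the component of $x$ in $S$ is non-trivial. This
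component has order $s$ and is fixed by $D$.

Suppose that $D=1$. Then $p\notin\pi(S)$, so $p$ is odd and the large prime given
by Lemma~\ref{large} differs from $p$. By Lemma~\ref{count} we have $l\leq2$, so
$l=1$. Thus $P$ normalises $S$, and it centralises $S$ because $D=1$. By the
transitivity of $\no{G}{P}$ on $\Omega$, it follows that $P\leq\ce{G}{N}=1$,
contrary to Lemma~\ref{basic}.
\end{proof}

\section{The simple case}

It remains to contradict Lemma~\ref{reduction} by finding a large prime $s\neq p$
which does not divide $|\ce{S}{D}|$. Note that $p$ divides $|\aut{S}|$, since
$D\neq1$, and that $\ce{S}{D}\leq\ce{S}{P_0}$.

\begin{lemma}
$S$ is not $A_n$ with $n\neq6$.
\end{lemma}
\begin{proof}
Otherwise $|\out{S}|=2$, so $p\leq n$ and all odd primes in $\pi(S)$ are large.
If $(n,p)=(10,7)$, then $|\ce{S}{P_0}|=21$ and we take $s=5$. In all other cases
there is a prime $s\neq p$ with $n/2<s\leq n$, by Lemma~\ref{arith}(b) and
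inspection for $n\leq10$. An element of order $s$ is an $s$-cycle, and a
$p$-group centralising it fixes its $s>n/2$ points. But $P_0$ moves more than
$n/2$ points: it contains a product of $\lfloor n/p\rfloor$ disjoint $p$-cycles
if $p$ is odd, and a product of $2\lfloor n/4\rfloor$ disjoint transpositions if
$p=2$. So $s$ does not divide $|\ce{S}{P_0}|$.
\end{proof}

\begin{lemma}\label{notsmall}
$S$ is none of the groups in Lemma~\ref{small}.
\end{lemma}
\begin{proof}
Otherwise $S$ has a self-centralising subgroup of prime order $r\geq5$, which
must be a Sylow subgroup. By Lemma~\ref{small}, both $2$ and $r$ are large, and
$p\in\pi(S)$. If $p=r$, then $\ce{S}{P_0}=P_0$ and we take $s=2$. If $p\neq r$,
then no element of order $r$ centralises $P_0$ and we take $s=r$.
\end{proof}

\begin{lemma}
$S$ is not of Lie type.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{notsmall}, there is a prime $r$ modulo which $t$ has
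order $fh$. This prime is primitive, and both $t$ and $r$ are large by
Lemma~\ref{large}.

Suppose that $p\notin\pi(S)$, and take $\alpha\in D$ of order $p$. By (L2), each
prime other than $t$ which divides $|\ce{S}{\alpha}|$ divides $t^{jf/p}-1$ for
some $j\leq h$. So $r$ does not divide $|\ce{S}{\alpha}|$, and we take $s=r$.

Now let $p\in\pi(S)$. If $p$ is primitive, then Lemma~\ref{coxeter}, applied to
an element of order $p$ in $P_0$, shows that $\ce{S}{P_0}$ is a $t'$-group, and
we take $s=t$. If $p$ is not primitive, the same lemma shows that $p$ divides the
index of every element of order $r$ in $S$. No such element centralises $P_0$,
and we take $s=r$.
\end{proof}

By the classification, no possibility for $S$ remains. This establishes
Theorem~A, and with it the Main Theorem.

\begin{thebibliography}{99}

\bibitem{AFG} B. Amberg, S. Franciosi and F. de Giovanni, \emph{Products of
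Groups}, Oxford University Press, 1992.

\bibitem{BCL} A. Ballester-Bolinches, J. Cossey and Y. Li, Mutually permutable
products and conjugacy classes, \emph{Monatsh. Math.} \textbf{170} (2013),
305--310.

\bibitem{CC} A. R. Camina and R. D. Camina, The influence of conjugacy class
sizes on the structure of finite groups: a survey, \emph{Asian-Eur. J. Math.}
\textbf{4} (2011), 559--588.

\bibitem{Car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes
and Complex Characters}, Wiley, 1985.

\bibitem{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{Dud} O. Dudas, Coxeter orbits and Brauer trees, \emph{Adv. Math.}
\textbf{229} (2012), 3398--3435; arXiv:1011.5476.

\bibitem{FKS} B. Fein, W. M. Kantor and M. Schacher, Relative Brauer groups II,
\emph{J. Reine Angew. Math.} \textbf{328} (1981), 39--57.

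\bibitem{FKMS} M. J. Felipe, L. S. Kazarin, A. Mart\'inez-Pastor and
V. Sotomayor, On products of groups and indices not divisible by a given prime,
\emph{Monatsh. Math.} \textbf{193} (2020), 811--827; arXiv:2005.03608.

\bibitem{FMO} M. J. Felipe, A. Mart\'inez-Pastor and V. M. Ortiz-Sotomayor,
Products of groups and class sizes of $\pi$-elements, \emph{Mediterr. J. Math.}
\textbf{17} (2020), Paper No.~15.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of
the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{LWW} X. Liu, Y. Wang and H. Wei, Notes on the length of conjugacy
classes of finite groups, \emph{J. Pure Appl. Algebra} \textbf{196} (2005),
111--117.

\bibitem{Ram} S. Ramanujan, A proof of Bertrand's postulate, \emph{J. Indian
Math. Soc.} \textbf{11} (1919), 181--182.

\bibitem{Spr} T. A. Springer, Regular elements of finite reflection groups,
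\emph{Invent. Math.} \textbf{25} (1974), 159--198.

\bibitem{VV} A. V. Vasil'ev and E. P. Vdovin, An adjacency criterion for the
prime graph of a finite simple group, \emph{Algebra Logic} \textbf{44} (2005),
381--406; arXiv:math/0506294.

\bibitem{Zsi} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math.
Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
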